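\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mH}{\mathbb H}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\A}{\mathcal A}
\newcommand{\pinf}{\partial^\infty}
\newcommand{\lk}{\mathrm{lk}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]

\title{Marked length spectrum rigidity for Fuchsian buildings of variable curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a compact quotient of a Fuchsian building, with a piecewise Riemannian metric of negative curvature in which the apartments are convex. We show that its marked length spectrum determines it among all compact, geodesically complete, negatively curved 2-complexes. The same holds for surfaces and for surface amalgams. The main step is a characterization of the circles at infinity of a negatively curved 2-complex that bound convex planes.
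\end{abstract}

\section{Introduction.}

The {\it marked length spectrum} of a compact negatively curved space assigns to each element of the fundamental group the length of the closed geodesic in its free homotopy class. The Burns--Katok problem \cite{BK} asks whether this function determines the metric. Constantine and Lafont \cite{CL} studied it for quotients of Fuchsian buildings. They obtained rigidity when one of the two metrics is piecewise hyperbolic, and the case of variable curvature was left open. We prove:

\begin{Thm}[Rigidity of Fuchsian buildings]
Let $X$ be a negatively curved 2-complex whose universal cover is a Fuchsian building with convex apartments. Let $Y$ be any geodesically complete negatively curved 2-complex. Then every isomorphism $\pi_1(X)\to\pi_1(Y)$ preserving the marked length spectrum is induced by an isometry $X\to Y$.
\end{Thm}

Here a negatively curved 2-complex is compact and piecewise Riemannian (Definition 2.1). We do not assume that $Y$ is homeomorphic to $X$, or that it is covered by a building, and we place no restriction on its singularities. Only a few properties of apartments enter the proof. We collect them in the notion of a {\it system of planes} (Definition 2.2), and deduce Theorem 1.1 from:

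\begin{Thm}[Length spectrum rigidity]
Let $X$ and $Y$ be negatively curved 2-complexes. Assume that $X$ admits a system of planes, and that $Y$ is geodesically complete. Then every isomorphism $\phi:\pi_1(X)\to\pi_1(Y)$ preserving the marked length spectrum is induced by an isometry $X\to Y$.
\end{Thm}

A metric on a Fuchsian building is {\it non-singular} if each apartment has total angle $2\pi$ at each of its vertices. Two consequences of the theorems are:

\begin{Cor}[Metrics on a fixed building]
Let $g_0,g_1$ be two metrics making a compact quotient $X$ of a Fuchsian building into a negatively curved 2-complex. Suppose that $g_0$ is non-singular, or that each chamber angle of $g_0$ is at least the corresponding Coxeter angle. If $g_0$ and $g_1$ have the same marked length spectrum, then there is an isometry $(X,g_0)\to(X,g_1)$ homotopic to the identity.
\end{Cor}

\begin{Cor}[Surfaces and amalgams]
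The conclusion of Theorem 1.2 holds when $X$ is a closed surface, possibly with cone angles larger than $2\pi$. It also holds when $X$ is a simple, thick, 2-dimensional P-manifold of variable negative curvature.
\end{Cor}

When $X$ and $Y$ are both surfaces, Corollary 1.2 is due to Otal \cite{O1} and Croke \cite{Cr} in the smooth case, and to Hersonsky and Paulin \cite{HP} in the presence of cone points. When both are simple, thick P-manifolds, see Wu \cite{Wu}. The closest earlier result to Corollary 1.1 is the main theorem of \cite{CL}. There $g_0$ is non-singular and piecewise hyperbolic, and $g_1$ is confined to certain classes of metrics. Our results do not cover a pair of metrics on a building when both have non-convex apartments.

The proof of Theorem 1.2 rests on a characterization of the Jordan curves at infinity that bound convex planes (Proposition 3.1). The method comes from Lafont's work on geometric amalgamations of free groups \cite{La}. He recognizes branching geodesics from the boundary at infinity by projecting an embedded tripod to the link of a point inside a chamber, and then rebuilds the space equivariantly from its pieces. We project an embedded circle to the same link, and use the sign of the cross ratio to prevent the projection from folding. Once the planes have been found in $\tY$, we compare them with those in $\tX$ by Otal's averaging of angles \cite{O1}.

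\section{Some preliminaries.}

This section contains the definitions, and the reduction of the other results to Theorem 1.2.

\begin{Def}
A {\it negatively curved 2-complex} is a finite connected polygonal complex $Y$, with a length metric, such that:
\begin{itemize}
\item each 2-cell is a Riemannian polygon of negative curvature, smooth up to the boundary, with geodesic sides and with angles in $(0,\pi)$;
\item the sides of the 2-cells are attached isometrically to the edges;
\item the link of each vertex, metrized by the angles, contains no embedded circle of length less than $2\pi$.
\end{itemize}
It is {\it geodesically complete} if every geodesic segment in the universal cover $\tY$ extends to a bi-infinite geodesic. From now on, {\it cell} means 2-cell.
\end{Def}

The space $\tY$ is CAT($-\kappa$) for some $\kappa>0$. Multiplying all metrics by the same constant, we assume that all our universal covers are CAT($-1$). For $y\in\tY$ we write $\lk(y)$ for the link of $y$. It is a finite metric graph with no embedded circle shorter than $2\pi$, and it is a circle of length $2\pi$ when $y$ lies in an open cell. The {\it geodesic projection}
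$$\rho_y:\pinf\tY\to\lk(y)$$
sends $a$ to the initial direction of the ray $[y,a)$. We use the following standard facts (see \cite{BB}, \cite{BH}).
\begin{itemize}
\item[(F1)] Two geodesics issuing from $y$ fit together into a geodesic if and only if their directions are at distance $\geq\pi$ in $\lk(y)$.
\item[(F2)] The map $\rho_y$ is continuous. It is jointly continuous in $(y,a)$ as $y$ varies in an open cell.
\item[(F3)] A connected subcomplex of $\tY$ is convex if, at each of its points $y$, its link is $\pi$-convex. This means that it contains every shortest path in $\lk(y)$ of length $<\pi$ between two of its points.
\end{itemize}

A {\it convex plane} is a convex subcomplex $A$ homeomorphic to $\mR^2$. Geodesic segments in $A$ extend indefinitely within $A$, and $A\cup\pinf A$ is a closed disk. A bi-infinite geodesic in $A$ divides it into two closed {\it half-planes}. We regard a convex plane as a set of cells, and give the set of convex planes the product topology. Thus $A_j\to A$ means that $A_j$ eventually agrees with $A$ on each compact set.

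\begin{Def}
Let $X$ be a negatively curved 2-complex which is the union of its cells. A {\it system of planes} for $X$ is a $\pi_1(X)$-invariant set $\A$ of convex planes in $\tX$ such that:
\begin{itemize}
\item[(S1)] any two cells lie in a common member of $\A$;
\item[(S2)] $\A$ carries a $\pi_1(X)$-invariant Borel measure $\mu$ of full support, for which the set of planes containing any given cell has finite measure;
\item[(S3)] if $A,A'\in\A$ contain the cell $c$, there is a sequence $A=A_0,A_1,\ldots$ in $\A$ converging to $A'$, in which consecutive terms are equal or share a half-plane containing $c$.
\end{itemize}
\end{Def}

\begin{Def}
Let $\Sigma$ be the tessellation of $\mH^2$ generated by reflections in the sides of a compact polygon whose angles, the {\it Coxeter angles}, have the form $\pi/m$ with $m\geq2$ an integer. A {\it Fuchsian building} is a locally finite building whose apartments are copies of $\Sigma$. Its cells are called {\it chambers}. We always use the complete system of apartments.
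\end{Def}

We do not require thickness or regularity. The link of a vertex with Coxeter angle $\pi/m$ has no cycle with fewer than $2m$ edges, and each apartment through the vertex determines a cycle with exactly $2m$ edges. We will need the extension theorem \cite[Theorem 5.73]{AB}: a map from a set of chambers of $\Sigma$ to the chambers of the building which preserves the Weyl distance extends to an isomorphism of $\Sigma$ onto an apartment. We call such maps {\it embeddings}.

\begin{Lem}
Under either hypothesis on $g_0$ in Corollary 1.1, the apartments are convex.
\end{Lem}

\begin{proof}
We apply (F3), for which only the vertices need checking. Let $L$ be the cycle determined by an apartment in a vertex link. If $L$ is not $\pi$-convex, there is an embedded path of length $<\pi$ meeting $L$ exactly in its endpoints. If $L$ has length $2\pi$, this path and an arc of $L$ form a circle shorter than $2\pi$. If all edges of the link have length $\geq\pi/m$, the path has fewer than $m$ edges, and with an arc of $L$ it forms a cycle with fewer than $2m$ edges. Both are impossible.
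\end{proof}

The measure in the next lemma is a version of the prouniform measures of \cite{BFL}.

\begin{Lem}
If $\tX$ is a Fuchsian building with convex apartments, then the apartments form a system of planes.
\end{Lem}

\begin{proof}
Property (S1) is an axiom of buildings.

For (S2), recall that all edges in a given wall $M$ of an apartment lie in the same number of chambers. Call this number $q(M)+1$. For a finite non-empty set $Q$ of chambers of an apartment, let $q(Q)$ be the product of the $q(M)$ over the walls separating two chambers of $Q$. It depends only on the gallery convex hull of $Q$. We construct $\mu$ so that
\begin{equation}\label{mu}
\mu\{A:A\supset Q\}=1/q(Q).
\end{equation}
Let $R$ be a finite gallery convex set of chambers of $\Sigma$. Let $R'$ be the convex hull of $R$ and one adjacent chamber. Exactly one more wall crosses $R'$ than crosses $R$. By the extension theorem, an embedding of $R$ has exactly $q(M)$ extensions to $R'$, where $M$ is the image of the new wall. So if each embedding is given the weight $1/q(\text{image})$, its weight is the sum of the weights of its extensions.

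Every finite convex set containing $R$ is reached from $R$ by finitely many such steps. The weights therefore define, for each chamber $c$, a probability measure on the apartments containing $c$, satisfying (\ref{mu}) whenever $c\in Q$. Since (\ref{mu}) does not involve $c$, these measures agree on overlaps and define $\mu$. Invariance and full support follow from (\ref{mu}).

For (S3), suppose that $A_j\neq A'$ has been constructed and contains $c$. Let $e$ be a chamber of $A'$, not in $A_j$, at minimal gallery distance from $c$. It is adjacent to a chamber $e_0$ of $A_j\cap A'$. The wall of $A_j$ through the edge $e\cap e_0$ divides $A_j$ into halves $H\supset e_0$ and $H'$. By gallery convexity, all chambers of $A_j\cap A'$ lie in $H$.

The extension theorem gives an apartment $A_{j+1}$ containing $H\cup e$, and another containing $H'\cup e$. They meet $A_j$ in $H$ and in $H'$ respectively. So $H$ and $H'$ are convex, the wall $H\cap H'$ is a geodesic, and $H$ is a half-plane. Finally, $A_{j+1}$ contains $e$ and all chambers of $A_j\cap A'$. By the choice of $e$ and local finiteness, $A_j\to A'$.
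\end{proof}

We can now derive the remaining statements of the introduction from Theorem 1.2.

\begin{proof}[Proof of Theorem 1.1 and the corollaries]
Theorem 1.1 follows from Lemma 2.2. Corollary 1.1 then follows from Lemma 2.1. Here $(X,g_1)$ is geodesically complete by (F1), since each vertex of each link has valence at least two.

If $X$ is a closed surface, take $\A=\{\tX\}$. A simple, thick P-manifold is obtained by gluing compact surfaces with geodesic boundary isometrically along their boundary circles, at least three along each circle \cite{La}. A geodesic triangulation makes it a negatively curved 2-complex, and $\tX$ is a tree of lifted surfaces. Let $\A$ consist of the connected unions of lifted surfaces which contain exactly two lifted surfaces along each branching geodesic they meet. These are convex planes, and (S1) holds.

For (S2), start from a lifted surface, and choose the continuation across each branching geodesic uniformly and independently. The probability of containing a given finite connected union does not depend on which of its members we start from, so these measures fit together. For (S3), take a branching geodesic nearest to $c$ along which $A_j$ and $A'$ part, and replace the half-plane of $A_j$ beyond it with that of $A'$.
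\end{proof}

\section{Length spectrum rigidity.}

We now prove Theorem 1.2. Identify both fundamental groups with $\Gamma$ by means of $\phi$, and let $f:\pinf\tX\to\pinf\tY$ be the induced equivariant homeomorphism. In either space, let $u_a$ be the Busemann function of the ideal point $a$, normalized to vanish at a fixed basepoint. For $a\neq b$, let $(a,b)$ be the geodesic joining $a$ to $b$, and set
$$P(a,b)=\min_y\big(u_a(y)+u_b(y)\big).$$
The minimum is attained exactly on $(a,b)$. The {\it cross ratio} of four distinct ideal points is
$$[a_1,a_2,a_3,a_4]=P(a_1,a_3)+P(a_2,a_4)-P(a_1,a_2)-P(a_3,a_4).$$
It is the limit of $d(p_1,p_3)+d(p_2,p_4)-d(p_1,p_2)-d(p_3,p_4)$ as $p_i\to a_i$. The hypothesis on lengths is used only through the following known result.

\begin{Lem}[Otal \cite{O2}; see also Bourdon \cite{Bo}]
If a group acts properly and cocompactly on two proper CAT($-1$) spaces with the same translation lengths, then the equivariant boundary homeomorphism preserves cross ratios.
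\end{Lem}

Indeed, write $|g|$ for the translation length of $g$ and $g^\pm$ for its fixed points. Then $|g^kh^k|-k|g|-k|h|$ tends to $[g^-,g^+,h^+,h^-]$, and such quadruples are dense.

Call a Jordan curve $C$ at infinity {\it positive} if $[a_1,a_2,a_3,a_4]\geq0$ whenever $a_1,a_2,a_3,a_4$ occur in this cyclic order along $C$, in either direction. Our first goal is:

\begin{Prop}
Let $Y$ be a negatively curved 2-complex. A Jordan curve $C\subset\pinf\tY$ is the boundary of a convex plane if and only if it is positive.
\end{Prop}

One direction is easy. In a convex plane, the geodesics $(a_1,a_3)$ and $(a_2,a_4)$ meet at some point $y$, and so
$$P(a_1,a_3)+P(a_2,a_4)=\sum_iu_{a_i}(y)\geq P(a_1,a_2)+P(a_3,a_4).$$
For the converse, fix a positive curve $C$. Let $K$ be the union of all geodesics with both endpoints in $C$. By (F1), a point $y$ lies in $K$ exactly when $\rho_y(C)$ contains two points at distance $\geq\pi$. Positivity gives the following exchange property.

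\begin{Lem}
Let $a_1,a_2,a_3,a_4\in C$ be distinct and in cyclic order. If $(a_1,a_2)$ and $(a_3,a_4)$ pass through $y$, then so do $(a_1,a_3)$ and $(a_2,a_4)$.
\end{Lem}

\begin{proof}
We have
$$\sum_iu_{a_i}(y)=P(a_1,a_2)+P(a_3,a_4)\leq P(a_1,a_3)+P(a_2,a_4)\leq\sum_iu_{a_i}(y).$$
Hence $y$ minimizes both $u_{a_1}+u_{a_3}$ and $u_{a_2}+u_{a_4}$.
\end{proof}

We use this first at points whose link is a circle.

\begin{Lem}
Suppose that $y\in K$ lies in an open cell. Then $\rho_y:C\to\lk(y)$ has degree $\pm1$ and connected fibers, and the whole open cell lies in $K$.
\end{Lem}

\begin{proof}
Write $\rho$ for the restriction of $\rho_y$ to $C$. Take any $a,b\in C$ with $y\in(a,b)$, and identify $\lk(y)$ with $\mR/2\pi\mZ$ so that $\rho(a)=0$ and $\rho(b)=\pi$. Let $I$ be one of the two closed arcs of $C$ from $a$ to $b$.

We claim that $\rho(I)$ contains no pair of opposite directions other than $\{0,\pi\}$. Otherwise there are $s,t\in I$ with $y\in(s,t)$ and $\rho(s)\notin\{0,\pi\}$, labelled so that $b,a,s,t$ are in cyclic order. Lemma 3.2 gives $y\in(b,s)$, so $\rho(s)=0$, a contradiction.

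Since $\rho(I)$ is connected and contains $0$ and $\pi$, it must therefore equal $[0,\pi]$ or $[\pi,2\pi]$. This leaves two possibilities.

\medskip
\noindent{\bf Case 1:} The two arcs map onto different half-circles. Then $\rho$ is surjective, of degree $\pm1$.

\medskip
\noindent{\bf Case 2:} Both arcs map onto the same half-circle, say $[0,\pi]$.

\medskip
In particular, at every point of $K$ in an open cell, the image of $C$ is either the whole link or a half-circle. We use this to exclude Case 2. Move a short distance from $y$ in the direction $\pi/2$, to a point $y'$ of the same open cell, and identify the two links by parallel transport. By (F2), $\rho_{y'}$ is uniformly close to $\rho$ on $C$, so $\rho_{y'}(C)$ misses the direction $3\pi/2$, which points back to $y$.

The ideal triangles $yy'a$ and $yy'b$ have right angles at $y$. Since $\tY$ is CAT($-1$), their angles at $y'$ are strictly less than $\pi/2$. Thus $\rho_{y'}(a)=-\epsilon_1$ and $\rho_{y'}(b)=\pi+\epsilon_2$ for small $\epsilon_1,\epsilon_2>0$. By connectedness, $\rho_{y'}(C)$ contains $[-\epsilon_1,\pi+\epsilon_2]$. So $y'\in K$, and yet $\rho_{y'}(C)$ is neither the whole link nor a half-circle. This contradiction shows that Case 1 holds for every choice of $a,b$.

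Now let $a\neq a'$ have the same image, which we normalize to be $0$. Choose $b$ with $\rho(b)=\pi$. These three points divide $C$ into closed arcs $I_{aa'}$, $I_{a'b}$, $I_{ba}$. By Case 1 for the pair $a,b$, the arcs $I_{aa'}\cup I_{a'b}$ and $I_{ba}$ map onto different half-circles. By Case 1 for the pair $a',b$, the arc $I_{ba}\cup I_{aa'}$ maps onto a half-circle, which must be $\rho(I_{ba})$. Hence $\rho(I_{aa'})\subset\{0,\pi\}$, and $\rho$ is constant on $I_{aa'}$. So the fibers are connected.

Finally, by (F2) the degree is constant as $y$ varies in the open cell. The projection of $C$ is therefore surjective at each of its points, and they all lie in $K$.
\end{proof}

Let $K_0$ be the union of the closed cells whose interiors lie in $K$. We next determine its links.

\begin{Lem}
For each $y\in K_0$, the link of $y$ in $K_0$ equals $\rho_y(C)$, and it is a $\pi$-convex embedded circle in $\lk(y)$.
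\end{Lem}

\begin{proof}
By Lemma 3.3 we may assume that $y$ lies in the 1-skeleton. Let $L$ be the link of $y$ in $K_0$, and let $\rho$ be the restriction of $\rho_y$ to $C$.

Let $w$ be an interior point of an edge of $L$. Move a short distance from $y$ in the direction $w$, to a point $y'$ in an open cell. Let $w'\in\lk(y')$ be the direction continuing this segment. By (F1), $\rho_y(a)=w$ if and only if $\rho_{y'}(a)=w'$. So Lemma 3.3 shows that $\rho^{-1}(w)$ is non-empty and connected. In particular $L\subset\rho(C)$.

For the reverse inclusion, let $a\in C$. Choose points $y_j\to y$ in open cells of $K_0$. By Lemma 3.3 there are $b_j\in C$ with $y_j\in(a,b_j)$. A subsequence of these geodesics converges to a geodesic $(a,b)$ through $y$, with $b\in C$. Hence $[y,a)\subset K$. If $\rho(a)$ is interior to an edge of $\lk(y)$, this ray enters the corresponding open cell, and so the edge belongs to $L$. Thus $\rho(C)-L$ contains only vertices. Since $\rho(C)$ is connected and $L$ is closed and non-empty, $\rho(C)=L$.

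Over each open edge of $L$, the map $\rho$ is proper and surjective with connected fibers. The preimage of the edge is therefore an open arc, along which $\rho$ traverses the edge monotonically. Outside these finitely many arcs, $\rho$ takes values in the vertex set and is locally constant. It follows that $\rho=\gamma\circ h$, where $h:C\to\mR/\ell\mZ$ is monotone of degree one, and $\gamma:\mR/\ell\mZ\to L$ is a unit speed closed path traversing each edge of $L$ exactly once.

The path $\gamma$ does not backtrack, and $\lk(y)$ has no embedded circle shorter than $2\pi$. So $\ell\geq2\pi$, and every subpath of $\gamma$ of length at most $\pi$ is a shortest path in $\lk(y)$. In particular, $\gamma(s)$ and $\gamma(s+\pi)$ are at distance $\pi$ for every $s$.

Now suppose that $s+\pi<t<s+\ell-\pi$. Choose preimages $a_1,a_2,a_3,a_4$ under $h$ of $s,s+\pi,t,t+\pi$. They are distinct and in cyclic order, and $y$ lies on both $(a_1,a_2)$ and $(a_3,a_4)$. By Lemma 3.2, $y\in(a_1,a_3)$. So $\gamma(s)$ and $\gamma(t)$ are at distance $\geq\pi$.

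Consequently, $\gamma(s)$ and $\gamma(t)$ can be at distance $<\pi$ only if $s$ and $t$ are at distance $<\pi$ in $\mR/\ell\mZ$. In that case the unique shortest path between them runs along $\gamma$. Thus $\gamma$ is injective and $L$ is $\pi$-convex.
\end{proof}

\begin{proof}[Proof of Proposition 3.1]
We first check that $K_0$ is non-empty. Otherwise, by Lemma 3.3, every geodesic with endpoints in $C$ lies in the 1-skeleton. Take a point $y\in K$ in the interior of an edge. The set of unordered pairs $\{a,b\}\subset C$ with $y\in(a,b)$ is closed. It is also open, because a bi-infinite geodesic in the 1-skeleton passing close to $y$ contains the whole edge. The space of unordered pairs of distinct points of $C$ is connected, so all these geodesics contain $y$. This is absurd, since $(a,b)$ leaves every compact set as $b\to a$.

Let $K_1$ be a component of $K_0$. By Lemma 3.4 and (F3), it is a convex surface without boundary, and hence a convex plane. Take $y\in K_1$ and $a\in C$. At each point of $[y,a)$ that lies in $K_1$, the direction of the ray belongs to the link in $K_1$, again by Lemma 3.4. As $K_1$ is closed, the ray never leaves it. So $C\subset\pinf K_1$. Both are Jordan curves, and therefore they coincide.
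\end{proof}

A convex plane is the union of the geodesics joining points of its boundary, so it is determined by that boundary. Combining Proposition 3.1 with Lemma 3.1, we obtain:

\begin{Cor}
For each convex plane $A\subset\tX$ there is a unique convex plane $A^*\subset\tY$ with $\pinf A^*=f(\pinf A)$.
\end{Cor}

To compare the metrics on $A$ and $A^*$, we need some integral geometry. Let $A$ be an oriented convex plane in either space. A bi-infinite geodesic in $A$ is {\it regular} if it contains no vertex. Geodesics in $A$ branch only at vertices. So a regular geodesic meets any other bi-infinite geodesic of $A$ in at most one point, where they cross transversally. They meet exactly when their four endpoints are distinct and linked in $\pinf A$.

Let $SA$ be the unit tangent bundle of the union of the open cells of $A$. Give it the Liouville measure $dv$, the product of area and angle. For all but countably many directions $v$ at any point of an open cell, there is a regular oriented geodesic $\gamma_v$ in $A$ tangent to $v$. The geodesic flow is thus defined almost everywhere. It preserves $dv$, because the flux measure $|\sin\theta|\,d\theta\,ds$ along an edge is the same when computed from either side.

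Write $dv=d\lambda_A\,dt$, where $t$ is arc length. Then $\lambda_A$ is a measure on oriented geodesics, carried by the regular ones. We view it as a measure on pairs of distinct points of $\pinf A$. The geodesics with a prescribed endpoint form a null set. The following formulas are classical (see \cite{O1}, \cite{HP}).

\begin{Lem}
\begin{enumerate}
\item The geodesics separating two points $x,x'\in A$ have $\lambda_A$-measure $4\,d(x,x')$.
\item Describe a pair of positively crossing geodesics by the tangent vector $v$ of the first at the crossing point, and the angle $\theta\in(0,\pi)$ from the first to the second. In these coordinates $\lambda_A\times\lambda_A=\sin\theta\,d\theta\,dv$.
\item Let $a_1,a_2,a_3,a_4\in\pinf A$ be in cyclic order. The geodesics running from the arc between $a_2$ and $a_3$ to the arc between $a_4$ and $a_1$ have measure $[a_1,a_2,a_3,a_4]$.
\end{enumerate}
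\end{Lem}

\begin{proof}
On the geodesics crossing a given geodesic transversally, $\lambda_A$ is the flux measure $|\sin\theta|\,d\theta\,ds$. This gives (1) and (2).

For (3), choose $p_1,p_3\in(a_1,a_3)$ and $p_2,p_4\in(a_2,a_4)$, with $p_i$ so close to $a_i$ that $[p_1,p_3]$ meets $[p_2,p_4]$. Use (1) to write
$$d(p_1,p_3)+d(p_2,p_4)-d(p_1,p_2)-d(p_3,p_4)$$
as an integral against $\lambda_A$. No geodesic separates $\{p_1,p_3\}$ from $\{p_2,p_4\}$. Those separating $\{p_1,p_2\}$ from $\{p_3,p_4\}$ contribute $1/2$ for each of their two orientations, and all others contribute $0$. Now let $p_i\to a_i$ along the two geodesics, and apply monotone convergence.
\end{proof}

Orient $A^*$ so that $f:\pinf A\to\pinf A^*$ preserves orientation. For an oriented geodesic $\gamma$ in $A$, let $\gamma^*$ be the geodesic in $A^*$ whose endpoints are the images under $f$ of those of $\gamma$. By Lemma 3.1 and Lemma 3.5(3),
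\begin{equation}\label{liou}
\text{the map $\gamma\mapsto\gamma^*$ carries $\lambda_A$ to $\lambda_{A^*}$.}
\end{equation}
In particular, $\gamma_v^*$ is regular for almost every $v$.

The next proof is Otal's argument \cite{O1}. An individual plane need not cover a compact surface, so we average over all of $\A$ at once.

\begin{Prop}
For $\mu$-almost every $A\in\A$ and almost every $x\in A$, there is a point $\Phi_A(x)\in A^*$ which lies on $\gamma_v^*$ for almost every direction $v$ at $x$.
\end{Prop}

\begin{proof}
Lift $\mu$ to the space of oriented planes of $\A$. Let
$$\Omega=\{(A,v):v\in SA\},\qquad\Omega^*=\{(A,v^*):v^*\in SA^*\}.$$
Let $m$ and $m^*$ be the measures on these spaces obtained by integrating the Liouville measures against $\mu$. This makes sense because the set of $A$ for which $A^*$ contains a given cell is closed: for $y$ in the open cell, the condition says that $y\in(fa,fb)$ for some $a,b\in\pinf A$.

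The group $\Gamma$ acts freely and properly on both spaces, preserving the measures. By (S2) and the compactness of $X$, we can normalize $\mu$ so that $m(\Gamma\backslash\Omega)=1$. The rotation $R_\theta$ through the angle $\theta$ acts on $\Omega$, commutes with $\Gamma$, and preserves $m$. We drop $A$ from the notation.

Fix $\theta\in(0,\pi)$. For almost every $v$, the geodesics $\gamma_v^*$ and $\gamma^*_{R_\theta v}$ are regular and have positively linked endpoints. They therefore cross positively, at an angle $\theta^*(v,\theta)\in(0,\pi)$. Define
$$F(\theta)=\int_{\Gamma\backslash\Omega}\theta^*(v,\theta)\,dm(v).$$

\medskip
\noindent{\bf Fact 1:} $F(\pi-\theta)=\pi-F(\theta)$.

\medskip
\noindent{\bf Fact 2:} $F(\theta_1)+F(\theta_2)\leq F(\theta_1+\theta_2)$ whenever $\theta_1+\theta_2<\pi$. If equality holds, then $\gamma_v^*$, $\gamma^*_{R_{\theta_1}v}$ and $\gamma^*_{R_{\theta_1+\theta_2}v}$ are concurrent for almost every $v$.

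\medskip
\noindent{\bf Fact 3:} For every continuous convex function $\psi$ on $[0,\pi]$,
$$\int_0^\pi\psi(F(\theta))\sin\theta\,d\theta\leq\int_0^\pi\psi(\theta)\sin\theta\,d\theta.$$

Fact 1 follows by integrating the identity $\theta^*(R_\theta v,\pi-\theta)=\pi-\theta^*(v,\theta)$.

For Fact 2, put $\alpha=\theta^*(v,\theta_1)$, $\beta=\theta^*(R_{\theta_1}v,\theta_2)$ and $\delta=\theta^*(v,\theta_1+\theta_2)$. The three geodesics cross pairwise in the plane $A^*$, and their endpoints have the same cyclic order as before applying $f$. If they are concurrent, then $\alpha+\beta=\delta$. Otherwise they bound a non-degenerate triangle with angles $\alpha$, $\beta$ and $\pi-\delta$. The angle sum is less than $\pi$, so $\alpha+\beta<\delta$. Integrating gives Fact 2.

For Fact 3, apply $\gamma\mapsto\gamma^*$ to pairs of positively crossing geodesics. By (\ref{liou}) and Lemma 3.5(2), this gives a $\Gamma$-equivariant isomorphism of measure spaces
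$$\big(\Omega\times(0,\pi),\ \sin\theta\,d\theta\,dm\big)\to\big(\Omega^*\times(0,\pi),\ \sin\theta\,d\theta\,dm^*\big)$$
whose second coordinate is $\theta^*$. Passing to the quotients by $\Gamma$, we get
$$\int_0^\pi\!\int_{\Gamma\backslash\Omega}\psi(\theta^*(v,\theta))\,dm\,\sin\theta\,d\theta=m^*(\Gamma\backslash\Omega^*)\int_0^\pi\psi(\theta)\sin\theta\,d\theta.$$
Taking $\psi=1$ shows that $m^*(\Gamma\backslash\Omega^*)=1$. Jensen's inequality now gives Fact 3.

We deduce that $F$ is the identity. If it is not, Fact 1 provides $\theta_0$ with $r=\theta_0-F(\theta_0)>0$. By Fact 2, $F$ is non-decreasing, and $\lfloor\theta_0/\theta\rfloor F(\theta)\leq F(\theta_0)$. So for $0<\theta<r$,
$$\frac{F(\theta)}{\theta}\leq\frac{F(\theta_0)}{\theta_0-\theta}<1.$$
This contradicts Fact 3 for $\psi(\theta)=\max(r-\theta,0)$.

Equality therefore always holds in Fact 2. By Fubini's theorem, for almost every $(A,v)$, the point at which $\gamma^*_{R_\theta v}$ meets $\gamma_v^*$ is the same for almost all $\theta\in(0,\pi)$. Reversing a direction does not change the underlying geodesic, so the proposition follows.
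\end{proof}

The following observation will be used twice.

\begin{Lem}
Let $\gamma=(a,b)$ be a geodesic in a convex plane $A$, and let $x\in A-\gamma$ lie in an open cell. There is a non-empty open set of directions $v$ at $x$ such that $\gamma_v$, whenever it is defined, is disjoint from $\gamma$ and has no endpoint in $\{a,b\}$.
\end{Lem}

\begin{proof}
Since $x\notin\gamma$, the directions $\rho_x(a)$ and $\rho_x(b)$ are not opposite. So for a non-empty open set of $v$, they lie strictly on the same side of the line spanned by $v$. For such $v$, the points $a$ and $b$ are not endpoints of $\gamma_v$, and the rays $[x,a)$ and $[x,b)$ stay on the same side of $\gamma_v$. The endpoints of $\gamma$ and $\gamma_v$ are thus unlinked. As $\gamma_v$ is regular, the two geodesics are disjoint.
\end{proof}

We say that an isometric embedding of a plane or half-plane of $\tX$ into $\tY$ {\it extends} $f$ if its boundary map is the restriction of $f$. Such an embedding is unique if it exists. Indeed, let $x$ be an interior point lying in an open cell. By Lemma 3.6, there are two bi-infinite geodesics in the plane or half-plane which meet only at $x$. The image of $x$ must be the only common point of the two corresponding geodesics in $\tY$.

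\begin{Prop}
Every $A\in\A$ has an isometric embedding $\Phi_A:A\to\tY$ extending $f$. If $A_j\to A$ in $\A$, then $\Phi_{A_j}\to\Phi_A$ pointwise on $A$.
\end{Prop}

\begin{proof}
First let $A$ satisfy the conclusion of Proposition 3.2. Let $E\subset A$ be the set of full measure on which $\Phi_A$ is defined. Take $x\in E$, and an oriented geodesic $\gamma$ missing $x$ such that $\gamma^*$ is regular. Suppose, say, that $x$ lies to the left of $\gamma$.

By Lemma 3.6, there is a direction $v$ at $x$ such that $\Phi_A(x)\in\gamma_v^*$ and both endpoints of $\gamma_v$ lie in the open arc to the left of $\gamma$. Both endpoints of $\gamma_v^*$ then lie in the open arc to the left of $\gamma^*$. Since $\gamma^*$ is regular, all of $\gamma_v^*$ lies strictly to its left, and hence so does $\Phi_A(x)$.

Thus, for $x,x'\in E$ and almost every $\gamma$, the geodesic $\gamma$ separates $x$ from $x'$ if and only if $\gamma^*$ separates $\Phi_A(x)$ from $\Phi_A(x')$. By (\ref{liou}) and Lemma 3.5(1), $\Phi_A$ preserves distances on $E$. It extends by continuity to an isometric embedding $A\to A^*$.

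To find its boundary map, take a ray in $A$ ending at $a$. Choose geodesics $\gamma_j$, with $\gamma_j$ and $\gamma_j^*$ regular, crossing the ray farther and farther out at angles between $\pi/3$ and $2\pi/3$. The closed arcs $I_j\ni a$ which they cut off in $\pinf A$ shrink to $a$, because $A$ is CAT($-1$). Since $\Phi_A$ preserves the sides of each $\gamma_j$, its boundary map sends $a$ into $\bigcap_jf(I_j)=\{f(a)\}$. So $\Phi_A$ extends $f$.

The planes treated so far are dense in $\A$, as $\mu$ has full support. Now suppose that $A_j\to A$, and that each $A_j$ has an embedding $\Phi_{A_j}$ extending $f$. Fix $x$ in an open cell of $A$. For each $a\in\pinf A$, extending longer and longer initial segments of $[x,a)$ within $A_j$ gives points $a_j\in\pinf A_j$ with $a_j\to a$.

Do this for three distinct points $a$. Then $\Phi_{A_j}(x)$ stays within bounded distance of all three sides of an ideal triangle whose vertices converge to three distinct points. Hence $\Phi_{A_j}(x)$ is bounded. By the Arzel\`a--Ascoli theorem, every subsequence of $\Phi_{A_j}$ has a further subsequence converging to an isometric embedding $\Psi:A\to\tY$.

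Since $\Phi_{A_j}$ sends $[x,a_j)$ to $[\Phi_{A_j}(x),f(a_j))$, the limit $\Psi$ sends $[x,a)$ to $[\Psi(x),f(a))$. So $\Psi$ extends $f$. This proves existence for every $A\in\A$, and uniqueness shows that the whole sequence converges.
\end{proof}

It remains to assemble the planes. Let $A,A'\in\A$ contain a cell $c$, and take a sequence $A_j$ as in (S3). By uniqueness on half-planes, $\Phi_{A_j}$ and $\Phi_{A_{j+1}}$ agree on $c$. By Proposition 3.3, $\Phi_{A_j}\to\Phi_{A'}$. Hence $\Phi_A=\Phi_{A'}$ on $c$.

The maps $\Phi_A$ therefore define a single map $\Phi$ on the union of the open cells of $\tX$. By (S1) it preserves distances, so it extends to an isometric embedding $\Phi:\tX\to\tY$. For $g\in\Gamma$, uniqueness gives $\Phi_{gA}=g\circ\Phi_A\circ g^{-1}$. So $\Phi$ is equivariant, and its boundary map is $f$.

Finally, since $Y$ is geodesically complete, each point of $\tY$ lies on a geodesic $(f(a),f(b))$. This geodesic is the image under $\Phi$ of $(a,b)$, so $\Phi$ is surjective. It descends to an isometry $X\to Y$ inducing $\phi$, and Theorem 1.2 is proved. \qed

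\section{Concluding remarks.}

The convexity of apartments is needed in only one of the two spaces, where it supplies the positive circles at infinity. A singular metric on a Fuchsian building can have non-convex apartments if some of its angles are smaller than the Coxeter angles. Theorem 1.1 handles the comparison of such a metric with one whose apartments are convex, but says nothing about two such metrics.

\medskip
\noindent{\bf Question:} Does marked length spectrum rigidity hold for two negatively curved metrics on a compact quotient of a Fuchsian building when both have non-convex apartments?
\medskip

Proposition 3.1 and Corollary 3.1 hold for arbitrary negatively curved 2-complexes. The invariant measure on planes enters only afterwards, in Proposition 3.2, and such a measure need not be available outside the examples considered here.

\medskip
\noindent{\bf Question:} Suppose that two negatively curved 2-complexes have the same marked length spectrum. Must every convex plane $A$ be isometric to the corresponding plane $A^*$?

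\end{document}
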